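\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gr}{\operatorname{gr}}

\title{The relative PBW theorem for Lie algebroids\\ by flattening a connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent{\bf Abstract.} Calaque proved that, for an inclusion $A\subset L$ of sheaves of Lie
algebroids in characteristic zero, the filtered $A$-modules $U(L)/U(L)A$ and $S(L/A)$ are
isomorphic exactly when an Atiyah class vanishes. We give a short proof of this theorem and of
its version with coefficients. A connection on $S(L/A)$ is corrected, one degree at a time,
until it is flat. The proof rests on the Bianchi identity. It uses no earlier PBW theorem and
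no local freeness of $A$, $L$ or $L/A$.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{General context}

Guided by a theorem of Arinkin and C\u ald\u araru on derived self-intersections \cite{AC},
Calaque, C\u ald\u araru and Tu \cite{CCT} determined when the filtration of
$U(\mathfrak g)/U(\mathfrak g)\mathfrak h$ splits over a Lie subalgebra
$\mathfrak h\subset\mathfrak g$. Grinberg \cite{G} gave another proof, and Bordemann \cite{Bo}
a geometric interpretation.

Calaque \cite{C} extended the result to sheaves of Lie algebroids $A\subset L$, where the
obstruction is the Atiyah class of Chen, Sti\'enon and Xu \cite{CSX}. He first proves a PBW
theorem for an auxiliary Lie algebroid $A^{(1)}$, with a tensor algebra in place of the
symmetric algebra. He then descends to $L$ with the help of Rinehart's PBW theorem \cite{R},
and treats coefficients by a further argument.

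Two other approaches are available over smooth manifolds. Laurent-Gengoux, Sti\'enon and Xu
\cite{LSX} build a coalgebra isomorphism $S(L/A)\to U(L)/U(L)A$ from a connection and a
splitting of $L\to L/A$. They recover the criterion as the linearizability of an associated
dg-manifold. Laurent-Gengoux and Voglaire \cite{LV} obtain it from an exponential map on a
homogeneous space of a (local) Lie groupoid.

\subsection{Description of the main results}

Fix a field $\kk$ of characteristic zero, a sheaf $R$ of commutative $\kk$-algebras on a
topological space, and an inclusion $A\subset L$ of sheaves of Lie algebroids over $R$. Put
$B:=L/A$. The classes $\alpha_E$ and the Lie algebroid $A^{(1)}$ are recalled in
Section~\ref{sec-3}. We prove the two main theorems of \cite{C}, with the same numbering.

\begin{thm}\label{thm-main}
These three conditions are equivalent:

(1) $\alpha_B=0$.

(2) The action of $A$ on $B$ extends to $A^{(1)}$.

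(3) There is an isomorphism of filtered $A$-modules $U(L)/U(L)A\cong S(B)$.
\end{thm}

\begin{thm}\label{thm-E}
For an $A$-module $E$, consider the conditions:

(1) $\alpha_B=0$ and $\alpha_E=0$.

(2) The actions of $A$ on $B$ and on $E$ extend to $A^{(1)}$.

(3) There is an isomorphism of filtered $A$-modules $U(L)\otimes_{U(A)}E\cong S(B)\otimes E$.

\noindent Then (1)$\Leftrightarrow$(2)$\Rightarrow$(3). If $E$ is locally free over $R$, of
finite and nowhere zero rank, then all three are equivalent.
\end{thm}

In \cite{C} the modules $A$, $L$, $B$ and $E$ are locally free throughout these statements. The
condition on the rank of $E$ is not spelled out there, but without it (3) does not imply (1):
see Remark~\ref{rem-rank}.

The main step is to extend the action of $A$ on $S(B)\otimes E$ to an action of $L$. Both the
PBW isomorphism and its $A$-linearity are then immediate. The converse comes from projecting
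the action of $L$ onto a direct summand.

The ingredients have precedents. Proving PBW by letting $L$ act on a symmetric algebra is
classical \cite{CE,R}. The connection we start from is the symmetric analogue of the action on
the tensor algebra in \cite[\S~4.2]{C}, which follows \cite{G}. Removing its curvature degree
by degree is a dual form of Fedosov's iteration \cite{F,EW}. The closest work is that of
Sti\'enon and Xu \cite{SX}, who carry out this iteration for smooth pairs $A\subset L$ and
identify the outcome with the action transported through the isomorphism of \cite{LSX}. Our
contribution is to run the iteration on $S(B)\otimes E$, inside the category of $A$-modules,
and to observe that it then proves the theorems by itself. It needs no coproduct, splitting
of $L\to B$, torsion-free connection or basis, and no analysis of $U(A^{(1)})$.

\subsection{Plan of the paper}

Sections~\ref{sec-2} and~\ref{sec-3} recall the definitions and restate condition (2) in terms
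of connections. Section~\ref{sec-4} contains the argument, whose only substantial step is
Proposition~\ref{prop-flat}. The two theorems are deduced in Section~\ref{sec-5}.

\subsection{Notation and conventions}

Everything is a sheaf, and elements are local sections. Our constructions involve no local
choices, so they define morphisms of sheaves. Unadorned tensor products and symmetric powers
are taken over $R$. The letters $r$, $a$ and $l,m$ stand for elements of $R$, $A$ and $L$, and
$\bar l$ is the class of $l$ in $B$. Filtrations are increasing and zero in negative degrees.
An \emph{$A$-linear} map is a morphism of $A$-modules; in particular it is $R$-linear.

\section{Lie algebroids and connections}\label{sec-2}

A \emph{Lie algebroid} over $R$ is an $R$-module $L$ with a $\kk$-linear Lie bracket and an
$R$-linear Lie morphism $L\to\mathrm{Der}_\kk(R)$, the \emph{anchor}, such that
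$[l,rm]=r[l,m]+l(r)m$.

A \emph{connection} on an $R$-module $F$ is a family of $\kk$-linear operators $\nabla_l$ on
$F$, depending $R$-linearly on $l\in L$, with $\nabla_l(rx)=r\nabla_lx+l(r)x$. Its
\emph{curvature}
\[
\Omega(l,m):=[\nabla_l,\nabla_m]-\nabla_{[l,m]}
\]
is alternating, and the Leibniz rules show that $\Omega(l,m)x$ is $R$-linear in $l$, $m$ and
$x$. The Jacobi identities for operators and for $L$ give the \emph{Bianchi identity}
\begin{equation}\label{eq-bianchi}
\sum_{\rm cyclic}\Big(\big[\nabla_{l_1},\Omega(l_2,l_3)\big]
+\Omega\big(l_1,[l_2,l_3]\big)\Big)=0\,.
\end{equation}

An \emph{$L$-module} is an $R$-module with a flat connection, that is, one with $\Omega=0$.
Equivalently, it is a left module over the enveloping algebra $U(L)$. This algebra is generated
by the algebra $R$ and the $R$-module $L$, subject to $r\cdot l=rl$,
$l\cdot r-r\cdot l=l(r)$ and $l\cdot m-m\cdot l=[l,m]$. Tensor products, symmetric powers and
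duals of modules over a Lie algebroid are again modules, by the Leibniz rule. We write $\one$
for $R$, acted on through the anchor.

\section{Structures attached to an inclusion}\label{sec-3}

\subsection{Induced modules and the class $\alpha_E$}\label{sec-3.1}

The quotient $B$ is an $A$-module, with $a\bar l=\overline{[a,l]}$. For an $A$-module $E$ we set
\[
M_E:=U(L)\otimes_{U(A)}E\,,\qquad N_E:=S(B)\otimes E\,,
\]
and drop the subscript when it is clear. Thus $M_\one=U(L)/U(L)A$ and $N_\one=S(B)$. The
$A$-module $N$ is graded by $N^n:=S^n(B)\otimes E$, hence filtered, and it is a module over the
algebra $S(B)$. The $L$-module $M$ is filtered by the spans $M^{\le n}$ of the elements
$l_1\cdots l_j\otimes e$ with $j\le n$. These are $A$-submodules, because
\begin{equation}\label{eq-action}
a(l_1\cdots l_n\otimes e)=\sum_i l_1\cdots[a,l_i]\cdots l_n\otimes e
+l_1\cdots l_n\otimes ae\,.
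\end{equation}

Modulo $M^{\le n-1}$, the element $l_1\cdots l_n\otimes e$ is symmetric in the $l_i$ and
$R$-linear in each argument, by the relations of $U(L)$. It is zero if $l_n\in A$, since $l_n$
can then be moved onto $e$. So we have a surjection
\[
\sigma:N\longrightarrow\gr M\,,\qquad
\bar l_1\cdots\bar l_n\otimes e\longmapsto l_1\cdots l_n\otimes e \bmod M^{\le n-1}\,,
\]
which is $A$-linear by \eqref{eq-action}. When $\sigma$ is bijective in degrees $0$ and $1$, as
it is in the setting of \cite{C}, it gives an extension of $A$-modules
\begin{equation}\label{eq-alpha}
0\longrightarrow E\longrightarrow M_E^{\le1}\longrightarrow B\otimes E\longrightarrow0\,.
\end{equation}
Its class is $\alpha_E\in\mathrm{Ext}^1_A(B\otimes E,E)$. For an arbitrary inclusion,
``$\alpha_E=0$'' will mean that $\sigma$ is bijective in these two degrees and that
\eqref{eq-alpha} splits. This is the usual meaning whenever the class is defined.

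\subsection{The Lie algebroid $A^{(1)}$ and compatible connections}

The \emph{first infinitesimal neighbourhood} $A^{(1)}$ is the free Lie algebroid \cite{K} on the
anchored module $L$, divided by the relations which identify the free bracket of $a\in A$ and
$l\in L$ with their bracket in $L$. We only use its universal property: a morphism from
$A^{(1)}$ to a Lie algebroid $L'$ is an $R$-linear map $f:L\to L'$ which preserves anchors and
satisfies $[f(a),f(l)]=f([a,l])$.

As in \cite{CSX}, a connection on an $A$-module $F$ is called \emph{compatible} if
\begin{equation}\label{eq-compatible}
\nabla_a=a\qquad\text{and}\qquad[a,\nabla_l]=\nabla_{[a,l]}\qquad(a\in A,\ l\in L)\,.
\end{equation}
For example, the action of $L$ on an $L$-module is a compatible connection.

\begin{lem}\label{lem-dictionary}
Extensions to $A^{(1)}$ of the action of $A$ on $F$ are the same as compatible connections on
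$F$. In particular, compatible connections pass to tensor products, symmetric powers and duals.
\end{lem}
\begin{proof}
Let $L'$ be the Lie algebroid of pairs
$(D,\delta)\in\mathrm{End}_\kk(F)\oplus\mathrm{Der}_\kk(R)$ such that $[D,r]=\delta(r)$ for all
$r$, with anchor $\delta$. An action of a Lie algebroid on the $R$-module $F$ is a morphism to
$L'$, and a connection is an $R$-linear anchor-preserving map $L\to L'$. Now apply the universal
property.
\end{proof}

\begin{lem}\label{lem-curvature}
Let $\nabla$ be a compatible connection on $F$.

(i) Its curvature descends to an $A$-linear map $\Omega:B\otimes B\otimes F\to F$.

(ii) If $\theta:B\otimes F\to F$, $b\otimes x\mapsto\theta_bx$, is $A$-linear, then
$\nabla_l+\theta_{\bar l}$ is a compatible connection.
\end{lem}
\begin{proof}
By \eqref{eq-compatible} we have $\Omega(a,l)=0$, so $\Omega$ descends. For the triple
$(a,l,m)$, identity \eqref{eq-bianchi} then reads
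$[a,\Omega(l,m)]=\Omega([a,l],m)+\Omega(l,[a,m])$, which proves (i). For (ii), note that
$\theta_{\bar a}=0$ and $[a,\theta_{\bar l}]=\theta_{\overline{[a,l]}}$.
\end{proof}

\section{PBW from compatible connections}\label{sec-4}

\subsection{What does a splitting give?}

\begin{lem}\label{lem-summand}
Let $D$ be a compatible connection on $W$, and let $F\subset V\subset W$ be $A$-submodules with
$D_lF\subset V$ for all $l$. If $p:V\to F$ is an $A$-linear retraction, then $\nabla_l:=pD_l$
is a compatible connection on $F$. In particular (take $V=W$), every direct summand of the
$A$-module $W$ has a compatible connection.
\end{lem}
\begin{proof}
The map $p$ fixes $F$ and commutes with $R$ and $A$. Evaluate the Leibniz rule and
\eqref{eq-compatible} for $D$ on an element of $F$, and apply $p$.
\end{proof}

\subsection{What does a compatible connection give?}

Assume that $B$ and $E$ have compatible connections. Call a connection $D$ on $N=N_E$
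\emph{admissible} if it is compatible and $D_l-\bar l$ preserves every $N^{\le n}$. Here $\bar l$
acts by multiplication.

\begin{prop}\label{prop-flat}
There is a flat admissible connection on $N$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem-dictionary}, $N$ has a compatible connection $\nabla$ which preserves degrees.
The multiplication $B\otimes N\to N$ is $A$-linear, so $\nabla_l+\bar l$ is admissible by
Lemma~\ref{lem-curvature}(ii).

Now let $n\ge0$, and let $D$ be an admissible connection whose curvature $\Omega$ vanishes on
$N^{\le n-1}$ (for $n=0$ this is no condition). We modify $D$ on $N^{n+1}$ so that the curvature
vanishes on $N^{\le n}$.

Apply \eqref{eq-bianchi} to $y\in N^{n-1}$. Since $\Omega$ kills $y$ and $D_ly-\bar ly$, all
that remains is
\begin{equation}\label{eq-cyclic}
\Omega(b,c)(dy)+\Omega(c,d)(by)+\Omega(d,b)(cy)=0\qquad(b,c,d\in B)\,.
\end{equation}
Define $\theta:B\otimes N\to N$ to be zero on $B\otimes N^j$ for $j\ne n+1$, and
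\begin{equation}\label{eq-theta}
\theta_b(b_0\cdots b_n\otimes e):=\frac1{n+2}\sum_{i=0}^n
\Omega(b_i,b)\big(b_0\cdots\widehat{b_i}\cdots b_n\otimes e\big)\,.
\end{equation}
The right-hand side is $R$-multilinear and symmetric in the $b_i$, so $\theta$ is well defined.
It is $A$-linear because $\Omega$ is, by Lemma~\ref{lem-curvature}(i). Since $\bar l$ and
$\bar m$ commute, $\Omega(l,m)$ raises the filtration by at most one, so $\theta_b$ preserves
the filtration. Hence $D'_l:=D_l+\theta_{\bar l}$ is admissible, by
Lemma~\ref{lem-curvature}(ii).

Let $x\in N^{\le n}$. The map $\theta$ kills $x$ and $D_lx-\bar lx$, so the curvature of $D'$
satisfies
\[
\Omega'(b,c)x=\Omega(b,c)x+\theta_b(cx)-\theta_c(bx)\,.
\]
All three terms vanish if $x\in N^{\le n-1}$. If $x=b_1\cdots b_n\otimes e$, let $x_i$ be $x$
with the factor $b_i$ removed. Then \eqref{eq-theta} and \eqref{eq-cyclic} give
\begin{align*}
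(n+2)\big(\theta_b(cx)-\theta_c(bx)\big)
&=-2\,\Omega(b,c)x+\sum_{i=1}^n\Big(\Omega(b_i,b)(cx_i)+\Omega(c,b_i)(bx_i)\Big)\\
&=-2\,\Omega(b,c)x-n\,\Omega(b,c)x\,.
\end{align*}
Thus $\Omega'$ vanishes on $N^{\le n}$.

Perform this step for $n=0,1,2,\dots$ Each $N^j$ is affected at most once, so the connections
stabilize on every $N^{\le j}$, and their limit is admissible. It is flat, because its curvature
on $N^{\le n}$ only depends on its restriction to $N^{\le n+1}$.
\end{proof}

\begin{thm}\label{thm-pbw}
If $B$ and $E$ have compatible connections, then $\sigma$ is bijective, and there is an
isomorphism of filtered $A$-modules $\Phi:M_E\to N_E$ with $\gr\Phi=\sigma^{-1}$. In
particular $\alpha_E=0$.
\end{thm}
\begin{proof}
The connection $D$ of Proposition~\ref{prop-flat} makes $N$ an $L$-module, with the given action
of $A$. So the inclusion $E=N^0\subset N$ extends to a morphism of $L$-modules $\Phi:M\to N$. By
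admissibility,
\[
\Phi(l_1\cdots l_n\otimes e)=D_{l_1}\cdots D_{l_n}e
\equiv\bar l_1\cdots\bar l_n\otimes e\pmod{N^{\le n-1}}\,.
\]
Hence $\Phi$ is filtered and $\gr\Phi\circ\sigma=\mathrm{id}$. As $\sigma$ is surjective,
$\sigma$ and $\gr\Phi$ are inverse isomorphisms. By induction on $n$, $\Phi$ maps $M^{\le n}$
isomorphically onto $N^{\le n}$. Finally, the restriction of $\Phi^{-1}$ to $N^1=B\otimes E$
splits \eqref{eq-alpha}.
\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-E}, and perspectives}\label{sec-5}

\begin{proof}[Proof of both theorems]
By Lemma~\ref{lem-dictionary}, condition (2) says that $B$ and $E$ have compatible connections.
For Theorem~\ref{thm-main} we take $E=\one$, which has one because it is an $L$-module.

(1)$\Rightarrow$(2). If $\alpha_F=0$ for an $A$-module $F$, there is an $A$-linear retraction
$M_F^{\le1}\to F$. Lemma~\ref{lem-summand}, applied to $F\subset M_F^{\le1}\subset M_F$, gives a
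compatible connection on $F$. Take $F=B$ and, for Theorem~\ref{thm-E}, also $F=E$.

(2)$\Rightarrow$(1) and (3). Theorem~\ref{thm-pbw} gives (3) and $\alpha_E=0$. Applied with $B$
in place of $E$, it gives $\alpha_B=0$.

(3)$\Rightarrow$(2). The $A$-modules $E=N^0$ and $B\otimes E=N^1$ are direct summands of the
$L$-module $M_E$, so they have compatible connections by Lemma~\ref{lem-summand}. For $E=\one$
we are done. If $E$ is locally free of finite and nowhere zero rank, the $A$-linear maps
\[
\one\xrightarrow{\ r\,\mapsto\, r\,\mathrm{id}\ }E\otimes E^\vee
\xrightarrow{\ \mathrm{tr}/\mathrm{rk}(E)\ }\one
\]
compose to the identity. So $B$ is a direct summand of $(B\otimes E)\otimes E^\vee$, and it has
a compatible connection by Lemmas~\ref{lem-dictionary} and~\ref{lem-summand}.
\end{proof}

\begin{rem}\label{rem-rank}
The implication (3)$\Rightarrow$(1) of Theorem~\ref{thm-E} can fail for free modules of rank
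zero or of infinite rank. Over a point, let $R=\kk$ and $L=\mathfrak{sl}_2$, with standard basis
$x,h,y$, and let $A=\langle h,x\rangle$ (compare \cite{CCT}). On the line $B$, a compatible
connection would give $0=[x,\nabla_y]=h=-2$. Hence $\alpha_B\ne0$. Yet (3) holds for $E=0$, and
also for $E=U(A)$. Indeed, in the second case $\gr^nM\cong S^n(B)\otimes U(A)$ by the classical
PBW theorem. This is $U(A)$ twisted by the automorphism $h\mapsto h-2n$, $x\mapsto x$. It is
therefore a free $U(A)$-module, and the filtration splits.
\end{rem}

\subsection*{Perspectives}

Nothing below is needed for the two theorems.

Formula \eqref{eq-theta} gives $\theta_b(b^{n+1}\otimes e)=0$. For $E=\one$, the map
$\Psi=\Phi^{-1}$ therefore satisfies
$\Psi(\bar l^{\,n+1})=l\,\Psi(\bar l^{\,n})-\Psi\big(\nabla_l(\bar l^{\,n})\big)$. This is the
recursion of \cite[Theorem~2.1]{LSX}, so on a smooth manifold our isomorphism is inverse to
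theirs.

A variant of Theorem~\ref{thm-main} over an arbitrary commutative ring $\kk$ is stated in
\cite[Theorem~5.4]{C}. It assumes that $L$ has the PBW property and that the map from the tensor
algebra of $B$ onto $S(B)$ has a graded $A$-linear section. Our argument covers this variant
when $B$ is flat over $R$. In that case the Koszul complex
\[
\wedge^3B\otimes N^{n-1}\longrightarrow\wedge^2B\otimes N^n\overset{\partial}{\longrightarrow}
B\otimes N^{n+1}\longrightarrow N^{n+2}\longrightarrow0
\]
is exact, where $\partial(b\wedge c\otimes x)=b\otimes cx-c\otimes bx$. By \eqref{eq-cyclic}, we
have $\Omega=-\theta\circ\partial$ on $\wedge^2B\otimes N^n$ for an $A$-linear map $\theta$
defined on the image of $\partial$. The section provides a complement to this image, on which we
set $\theta=0$. This replaces \eqref{eq-theta}, the only place where the proof of
Theorem~\ref{thm-main} divides by an integer. We do not treat the case where $B$ is not flat and
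$R$ is not a $\mathbb Q$-algebra.

\end{document}
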